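\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title{\bf Random attractors for locally monotone SPDE with general additive noise: sharp growth and moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

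\begin{document}
\maketitle

\begin{abstract}
We construct random attractors for stochastic partial differential equations (SPDE) with locally monotone drift and additive noise with stationary increments, for every coercivity exponent $\alpha>1$. For Hilbert space valued Wiener or L\'evy noise, the drift may exceed the standard growth bound by a factor $\|v\|_H^q$ with any $q<\alpha$. The range known so far was $q\le2/\alpha$, $\alpha\ge2$. For fractional Brownian motion with Hurst index $\gamma$ the condition becomes $q<1+(\alpha-1)\gamma/(1-\gamma)$. For Wiener and fractional noise we show that the result fails at the endpoint. The large jumps of a L\'evy noise need no moment if $\alpha>2$, a logarithmic moment if $\alpha=2$, and a moment of order $2-\alpha$ if $\alpha<2$. These conditions are optimal too. Applications include the $p$-Laplace, porous media, fast diffusion, Navier--Stokes and generalized Burgers equations.
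\end{abstract}

\noindent AMS Subject Classification: 37L55, 60H15, 35B41, 60G51, 60G22\\
\noindent Keywords: Random attractor; local monotonicity; L\'evy noise; fractional Brownian motion; strong completeness.

\section{Introduction}

The theory of random attractors goes back to \cite{CDF97,CF94,S92}, and for a long time it was applied to one equation at a time. Gess, Liu and R\"ockner \cite{GLR11} found a criterion for a whole class of equations $\mathrm dX=A(X)\dd t+\mathrm dN$ on a Gelfand triple $V\subseteq H\subseteq V^*$. They consider monotone drifts with coercivity exponent $\alpha\ge2$ and $V$-valued noise of subexponential growth, under an extra hypothesis that gives bounds in a stronger norm. Gess removed that hypothesis. He treated $1<\alpha<2$ with $V$-valued noise in \cite{G13a}, and $\alpha\ge2$ with $H$-valued Wiener noise in \cite{G13b}. The most general result known to us is due to Gess, Liu and Schenke \cite{GLS20}. It covers $H$-valued L\'evy noise and locally monotone drifts with
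\[
\|A(v)\|_{V^*}\le C(1+\|v\|_V^{\alpha-1})(1+\|v\|_H^q).
\]
It requires $\alpha\ge2$ and $q\le2/\alpha$ (written there as $\beta(\alpha-1)\le2$), moments of the L\'evy measure up to order four, and an auxiliary strongly monotone operator.

The admissible size of $q$ is an issue already for $V=H=\R^d$ and $\alpha=2$, where the drift grows like $|x|^{1+q}$. For Brownian noise, Scheutzow and Schulze \cite{SS17} obtained a global flow when $q=1$. Li and Ying \cite{LY25} reached $q\le1+\gamma$ for $\gamma$-H\"older noise, hence $q<3/2$ for Brownian motion. Chemnitz, Engel and Scheutzow \cite{CES26} recently studied a planar Ornstein--Uhlenbeck process with radius-dependent rotation. They obtain a pullback attractor for $q=1$. They also show that the attractor can be lost for $q=4$, and the flow itself for $q>4$.

In this paper we determine the critical exponent. For Wiener noise it is $q=\alpha$, in finite and in infinite dimensions. Below this value a random attractor always exists, and at this value it need not. For $\alpha=2$, therefore, cubic growth is critical. We prove the corresponding statement for fractional Brownian motion, and we find the optimal moment conditions for L\'evy noise. All positive results come from one pathwise criterion, which needs neither the Markov property nor an auxiliary operator.

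The remainder of this section contains the setting and the main results (Theorems \ref{thm:rds}, \ref{thm:main}, \ref{thm:noise} and \ref{thm:sharp}). Section \ref{sec:proofs} proves the abstract theorems and their optimality. In Section \ref{sec:appl} we verify the criterion for the main classes of noise and turn to concrete equations.

\medskip
Let $H$ be a separable Hilbert space and $V$ a reflexive Banach space that is densely and \emph{compactly} embedded in $H$, so that $V\subseteq H\equiv H^*\subseteq V^*$. We write $\la\cdot,\cdot\ra$ for the duality. We study
\begin{equation}\label{eq:spde}
\mathrm dX_t=A(X_t)\dd t+\mathrm dN_t,\qquad X_s=x\in H,
\end{equation}
where $A:V\to V^*$. We assume that there are constants $\alpha>1$, $\delta>0$, $q,K,C\ge0$ and a nondecreasing function $\kappa:\R_+\to\R_+$ such that the following hold for all $u,v,w\in V$.
\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) $s\mapsto\la A(u+sv),w\ra$ is continuous on $\R$.
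\item[$(H2)$] (Local monotonicity)
\[
2\la A(u)-A(v),u-v\ra\le\kappa(\|u\|_H+\|v\|_H)\,(1+\|u\|_V^\alpha+\|v\|_V^\alpha)\,\|u-v\|_H^2 .
\]
\item[$(H3)$] (Coercivity) $2\la A(v),v\ra+\delta\|v\|_V^\alpha\le C+K\|v\|_H^2$.
\item[$(H4)$] (Growth) $\|A(v)\|_{V^*}\le C(1+\|v\|_V^{\alpha-1})(1+\|v\|_H^q)$.
\end{enumerate}
We put $\alpha'=\alpha/(\alpha-1)$. If $\alpha>2$, we can and always do take $K=0$, after decreasing $\delta$. The same is possible if $\alpha=2$ and $K\|\cdot\|_H^2\le\delta'\|\cdot\|_V^2$ for some $\delta'<\delta$.

\begin{defn}
For a fixed noise path, a \emph{solution} of \eqref{eq:spde} on $[s,t]$ is a bounded measurable function $X:[s,t]\to H$ with $X\in L^\alpha([s,t];V)$ and
\[
X_r=x+\int_s^rA(X_u)\dd u+N_r-N_s\qquad\text{in $V^*$, for all }r\in[s,t].
\]
\end{defn}

Our hypotheses on the noise measure how well it can be split into three parts, each of which is harmless in the energy estimate.

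\begin{defn}\label{def:split}
A \emph{splitting} of a path $N$ on $J=[a,b]$ is a representation
\[
N_t=z_t+\int_a^tg_r\dd r+B_t,\qquad t\in J.
\]
Here $z:J\to H$ is bounded and measurable with $z\in L^\alpha(J;V)$, and $g\in L^{\alpha'}(J;V^*)$. The function $B:J\to H$ is the sum of an absolutely continuous function and a right-continuous step function with finitely many jumps. The \emph{cost} of $J$ at level $R\ge1$ is
\[
\cC_R(J)=\inf\Big\{\sup_J\|z\|_H^2+R^{q\alpha}\int_J\|z\|_V^\alpha\dd t+\int_J\|g\|_{V^*}^{\alpha'}\dd t+R\,|B|_J\Big\}.
\]
The infimum runs over all splittings, $\inf\emptyset=\infty$, and $|B|_J$ is the total variation of $B$ in $H$. For an interval $I$ and $L\ge1$ we set
\[
\cE_R(I,L)=R^{-2}\sup\{\cC_R(J):\ J\subseteq I,\ |J|\le LR^{2-\alpha}\}.
\]
\end{defn}

The cost depends only on the increments of $N$, and it increases with $J$ and with $q$. From now on, limits $R\to\infty$ are taken along powers of $2$. Let $(\Omega,\mathcal F,\P,(\theta_t)_{t\in\R})$ be a metric dynamical system, that is, a jointly measurable flow of measure preserving maps. Let $N:\R\times\Omega\to H$ be jointly measurable.
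\begin{enumerate}
\item[$(S1)$] (Stationary increments) $N_t(\omega)-N_s(\omega)=N_{t-s}(\theta_s\omega)-N_0(\theta_s\omega)$ for all $s,t,\omega$.
\item[$(S2)$] (Regularity) For all $\omega$ and $L\ge1$, $\cE_R([-L,L],L)\to0$ as $R\to\infty$.
\item[$(S3)$] (Growth; void if $\alpha>2$) Almost surely, for all $L\ge1$,
\[
\cE_R([-L\ell(R),0],L)\to0\quad(R\to\infty),\qquad
\ell(R)=\begin{cases}\log R,&\alpha=2,\\ R^{2-\alpha},&\alpha<2.\end{cases}
\]
\end{enumerate}
By $(S1)$, the set of $\omega$ satisfying $(S2)$ is $\theta$-invariant. If $(S2)$ holds only almost surely, we replace $\Omega$ by this set, equipped with the trace $\sigma$-algebra.

We use the standard terminology of \cite{A98,CF94}. A \emph{continuous random dynamical system} (RDS) is a jointly measurable map $(t,\omega,x)\mapsto\varphi(t,\omega)x$, continuous in $x$, with $\varphi(0,\omega)=\mathrm{id}$ and $\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\varphi(s,\omega)$ for $s,t\ge0$. A \emph{compact random set} is a family of compact sets $\cK(\omega)$ such that $\omega\mapsto d(x,\cK(\omega))$ is measurable for each $x$. It \emph{absorbs} $D\subseteq H$ if almost surely $\varphi(t,\theta_{-t}\omega)D\subseteq\cK(\omega)$ for large $t$. A \emph{random attractor} is a compact random set $\cA$, measurable for the completion of $\mathcal F$, such that almost surely
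\[
\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)\quad(t\ge0),\qquad
d\big(\varphi(t,\theta_{-t}\omega)D,\cA(\omega)\big)\to0\quad(t\to\infty)
\]
for all bounded $D\subseteq H$. Here $d$ is the Hausdorff semidistance.

\begin{prp}[{\cite[Theorem 3.11]{CF94}}]\label{prop:CF}
If a continuous RDS has a compact random set that absorbs all deterministic bounded sets, then it has a random attractor.
\end{prp}

\begin{thm}\label{thm:rds}
Assume $(H1)$--$(H4)$, $(S1)$ and $(S2)$. For all $\omega$, $s$ and $x$, equation \eqref{eq:spde} has a unique global solution $t\mapsto S(t,s;\omega)x$. The maps $\varphi(t,\omega)=S(t,0;\omega)$ form a continuous RDS, and $S(t,s;\omega)=\varphi(t-s,\theta_s\omega)$. For $t>s$, the map $S(t,s;\omega)$ sends bounded subsets of $H$ to relatively compact ones.
\end{thm}

Let $D_r$ be the closed ball of radius $r$ about $0$ in $H$, with $D_\infty=H$.

\begin{thm}\label{thm:main}
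Assume $(H1)$--$(H4)$ with $K=0$, and $(S1)$--$(S3)$. Then $\varphi$ has a random attractor $\cA$. Moreover, almost surely,
\[
d\big(S(0,s;\omega)D_{r(s)},\cA(\omega)\big)\to0\qquad(s\to-\infty)
\]
for every function $r$ with $r\le\infty$ if $\alpha>2$, with $r(s)\le e^{o(|s|)}$ if $\alpha=2$, and with $r(s)=o(|s|^{1/(2-\alpha)})$ if $\alpha<2$.
\end{thm}

The next theorem makes the hypotheses explicit. L\'evy processes and fractional Brownian motions (fBM) are always two-sided and canonically realized, so that $(S1)$ holds.

\begin{thm}\label{thm:noise}
Let $N$ satisfy $(S1)$, and let $p>1$ be such that
\begin{equation}\label{eq:crit}
(q-1)(p-1)<\alpha-1 .
\end{equation}
\begin{enumerate}
\item[(a)] Let $N$ be an $H$-valued L\'evy process with L\'evy measure $\nu$. Suppose that $p=2$, or that $p<2$, $N$ has no Gaussian part and $\int_{\|h\|_H\le1}\|h\|_H^p\,\nu(\mathrm dh)<\infty$. Then $(S2)$ holds almost surely. Condition $(S3)$ holds if
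\begin{equation}\label{eq:mom}
\begin{aligned}
&\textstyle\int_{\|h\|_H>1}\log\|h\|_H\,\nu(\mathrm dh)<\infty&&\text{in the case }\alpha=2,\\
&\textstyle\int_{\|h\|_H>1}\|h\|_H^{2-\alpha}\,\nu(\mathrm dh)<\infty&&\text{in the case }\alpha<2.
\end{aligned}
\end{equation}
\item[(b)] Let the paths of $N$ be locally H\"older continuous with exponent $1/p$ in $E$, where either $E=V$, or $E=H$ and $p<2$. Then $(S2)$ holds. Let $\Lambda_0$ be the H\"older seminorm of $N$ on $[0,1]$. Condition $(S3)$ holds if $\alpha=2$ and $\E\log^+\Lambda_0<\infty$, or if $\alpha<2$ and $\Lambda_0$ has all moments.
\end{enumerate}
In particular, under $(H1)$--$(H4)$ with $K=0$ a random attractor exists in both of the following cases:
\begin{itemize}
\item $q<\alpha$, and $N$ is any $H$-valued L\'evy process, subject to \eqref{eq:mom} if $\alpha\le2$;
\item $q<1+(\alpha-1)\gamma/(1-\gamma)$, and $N$ is an fBM with Hurst index $\gamma$ that is $V$-valued, or $H$-valued with $\gamma\ge1/2$.
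\end{itemize}
\end{thm}

Neither the bound on $q$ nor the moment condition can be relaxed.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $\alpha>1$, $\gamma\in(0,1)$ and $q\ge1+(\alpha-1)\gamma/(1-\gamma)$. Let $V=H=\R^4$ and $N=(W,0,0,0)$, where $W$ is a standard fBM with Hurst index $\gamma$. There is a smooth $A$ satisfying $(H1)$--$(H4)$ with $K=0$ for which \eqref{eq:spde} does not generate an RDS with a random attractor. If $(\alpha-2+q)(1-\gamma)>1$, then with positive probability some solution explodes in finite time.
\item[(ii)] Let $1<\alpha\le2$, $V=H=\R$ and $A(x)=-|x|^{\alpha-2}x$. If $N$ is any compound Poisson process with positive jumps that violates \eqref{eq:mom}, then there is no random attractor.
\end{enumerate}
\end{thm}

\begin{rem}
(1) Theorem \ref{thm:main} contains the attractor theorem of \cite{GLR11}; see Remark \ref{rem:GLR}. Together with Theorem \ref{thm:noise}(a) it contains that of \cite{GLS20}. It also contains the results of \cite{G13a,G13b} on the existence of attractors for autonomous drifts and additive noise. Those two papers treat in addition time-dependent drifts and linear multiplicative noise, which we do not consider.

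(2) Let $A$ be locally Lipschitz on $\R^d$ with $\la A(x),x\ra\le C(1+|x|^2)$ and $|A(x)|\le C(1+|x|^{1+q})$. For $\gamma$-H\"older noise, Theorems \ref{thm:rds} and \ref{thm:noise}(b) give a global flow when $q<1+\gamma/(1-\gamma)$, in place of $q\le1+\gamma$ in \cite{LY25}. For Brownian motion the range grows from $q<3/2$ to $q<2$, and by Theorem \ref{thm:sharp} explosion is possible for every $q>2$. The sharpness example of \cite{LY25} is asymptotic, with a H\"older exponent that depends on the desired accuracy. Since the two thresholds agree to first order as $\gamma\to0$, there is no conflict.

(3) Theorem \ref{thm:sharp} concerns the class $(H1)$--$(H4)$ as a whole. The example in (i) has degenerate noise and rapidly growing derivatives. For special drifts, bounds on derivatives can allow larger $q$, as in \cite{CES26}. We do not prove that \eqref{eq:crit} is optimal for pure jump noise with $p<2$.
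\end{rem}

Here is the plan of the proof. The works \cite{GLR11,G13a,G13b,GLS20} subtract one process $z$ from all solutions. The energy estimate then contains the term $\|X\|_H^{q\alpha}\|z\|_V^\alpha$, and Gronwall's lemma forces $q\alpha\le2$. We choose a new splitting for each level $R$ of the solution, and we use it only for a time of order $R^{2-\alpha}$. This is the time in which dissipation halves the norm. If the cost is a small fraction of $R^2$, the norm is halved in spite of the noise. Chaining the levels $R=2^k$ gives absorption.

Several ingredients come from earlier work. Decompositions of the noise at a scale that depends on the size of the solution appear in \cite{MW20,HR24}, and level-by-level estimates appear in \cite{LY25}. The nonlinear Ornstein--Uhlenbeck process with a large damping parameter is from \cite{G13b,GLS20}, and the compactness argument is from \cite{CCD99,G13a}. The mechanism behind Theorem \ref{thm:sharp}(i), a fast rotation that aligns the noise increments, is that of \cite{LY25,CES26}. What we add there is a way of storing the required rotations in the initial condition.

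\section{Proofs of the main theorems}\label{sec:proofs}

Passing to an equivalent norm on $V$ changes only constants in our hypotheses. We may thus assume that $\|\cdot\|_H\le\|\cdot\|_V$ and, by Asplund's renorming theorem, that $V^*$ is strictly convex. Then $\|\cdot\|_V^\alpha/\alpha$ has a G\^ateaux derivative $F:V\to V^*$. It is monotone and hemicontinuous, and
\begin{equation}\label{eq:F}
\la F(v),v\ra=\|v\|_V^\alpha,\qquad\|F(v)\|_{V^*}=\|v\|_V^{\alpha-1};
\end{equation}
see \cite[Chapter 1]{B10}. Since $V$ is reflexive and embeds in $H$, both $V$ and $V^*$ are separable. The constant $C$ may change from line to line.

\subsection{Proof of Theorem \ref{thm:rds}}

We begin with three simple facts.

First, $A$ is demicontinuous. Indeed, let $v_n\to v$ in $V$. By $(H4)$ we may assume $A(v_n)\rightharpoonup\xi$. Then $(H2)$ gives $\ve\la\xi-A(v-\ve\phi),\phi\ra\le C\ve^2$ for $\phi\in V$ and $\ve\in(0,1]$, so $\xi=A(v)$ by $(H1)$.

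Second, let $Y\in L^\alpha(J;V)$ be bounded in $H$, with $Y_t=Y_a+\int_a^tf\dd r+B_t-B_a$, where $f\in L^{\alpha'}(J;V^*)$ and $B$ is as in Definition \ref{def:split}. Then $Y$ is c\`adl\`ag in $H$, has the same jumps as $B$, and
\begin{equation}\label{eq:energy}
\|Y_t\|_H^2=\|Y_s\|_H^2+2\int_s^t\la f,Y\ra\dd r+\int_{(s,t]}\la Y_{r-}+Y_r,\mathrm dB_r\ra .
\end{equation}
This is the usual energy identity, obtained by mollifying in time between the jumps.

Third, $(H3)$, $(H4)$ and Young's inequality give a constant $C_1$ with the following property. For $R\ge1$, $g\in V^*$ and $v,z\in V$ with $\|v\|_H\le4R$,
\begin{equation}\label{eq:point}
2\la A(v)+g,v-z\ra+\frac\delta2\|v\|_V^\alpha\le16KR^2+C_1\big(1+R^{q\alpha}\|z\|_V^\alpha+\|g\|_{V^*}^{\alpha'}\big).
\end{equation}

Local existence follows from the Galerkin method, as in \cite{L11,RSZ24}. We give the proof because our forcing terms differ from the ones considered there.

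\begin{lem}\label{lem:local}
Suppose that a path $N$ has a splitting on $J=[a,b]$ with $B$ absolutely continuous, and let $\rho>0$. There is $\tau>0$ such that for all $s\in J$ and $x\in D_\rho$, equation \eqref{eq:spde} has a solution on $I=[s,(s+\tau)\wedge b]$.
\end{lem}

\begin{proof}
Let $(e_i)\subseteq V$ be an orthonormal basis of $H$ whose span is dense in $V$, and let $P_n$ be the projection onto the span of $e_1,\dots,e_n$. Put $R=\rho+1+\sup_J\|z\|_H$ and $y=x-z_s$. By Carath\'eodory's theorem, the system
\[
\dot Y^n=P_n\big(A(X^n)+g+\dot B\big),\qquad X^n=Y^n+z,\qquad Y^n_s=P_ny,
\]
has a local solution. As long as $\|Y^n\|_H\le R$, inequality \eqref{eq:point} gives
\[
\frac{\mathrm d}{\mathrm dt}\|Y^n\|_H^2+\frac\delta2\|X^n\|_V^\alpha\le h,
\]
with $0\le h\in L^1(J)$ independent of $n,s,x$. Choose $\tau$ so that $h$ has integral at most $1/2$ over every interval of length $\tau$. Since $(R-1)^2+1/2<R^2$, the solution $Y^n$ exists on $I$. Moreover, $X^n$ is bounded in $L^\infty(I;H)\cap L^\alpha(I;V)$, and $A(X^n)$ is bounded in $L^{\alpha'}(I;V^*)$.

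Along a subsequence, $A(X^n)\rightharpoonup\xi$. Put $Y_t=y+\int_s^t(\xi+g+\dot B)\dd r$ and $X=Y+z$. Testing with $e_i$ shows that $Y_t^n\rightharpoonup Y_t$ in $H$ for every $t$, and hence $X^n\rightharpoonup X$ in $L^\alpha(I;V)$. By compactness of the embedding, $\|1-P_m\|_{V\to H}\to0$. Therefore $X^n\to X$ in $L^1(I;H)$, and almost everywhere along a further subsequence. Comparing \eqref{eq:energy} for $Y^n$ and $Y$, and using weak lower semicontinuity of the norm at the final time, we get
\begin{equation}\label{eq:liminf}
\liminf_n\int_I\la A(X^n),X^n\ra\dd t\ge\int_I\la\xi,X\ra\dd t .
\end{equation}

It remains to show that $\xi=A(X)$. Take $\phi\in L^\infty(I;V)$ and $\ve\in(0,1]$, and set
\[
w=X-\ve\phi,\qquad Q_n=\la A(X^n)-A(w),X^n-w\ra .
\]
By $(H3)$, $(H4)$, Young's inequality and the bounds in $H$, we have $Q_n\le C(1+\|w\|_V^\alpha)$. If $X^n\to X$ uniformly in $H$ on a set $G\subseteq I$, then $(H2)$ gives $\limsup_n\int_GQ_n\dd t\le C\ve^2$, with $C$ independent of $G$ and $\ve$. By Egorov's theorem, $I\setminus G$ can have arbitrarily small measure. With \eqref{eq:liminf} we obtain
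\[
\ve\int_I\la\xi-A(X-\ve\phi),\phi\ra\dd t\le\limsup_n\int_IQ_n\dd t\le C\ve^2 .
\]
Divide by $\ve$ and let $\ve\to0$, using $(H1)$ and dominated convergence. Since $\phi$ is arbitrary, $\xi=A(X)$. Thus $X$ is a solution.
\end{proof}

Now fix $\eta\in(0,1/16]$ with $(C_1+8)\eta^2\le1/16$. Put
\[
L_0=1+4^{\alpha+1}/\delta,\qquad T_R=L_0R^{2-\alpha},
\]
and choose $R_*\ge1$ with $C_1L_0R_*^{-\alpha}\le\eta^2$. We call an interval $J$ \emph{$R$-good} if
\[
R\ge R_*,\qquad|J|\le T_R,\qquad16K|J|\le\eta^2,\qquad\cC_R(J)<\eta^2R^2 .
\]
Subintervals of $R$-good intervals are $R$-good. The following lemma is the key estimate.

\begin{lem}\label{lem:step}
Let $J=[a,b]$ be $R$-good, and let $X$ be a solution on $J$ with $\|X_a\|_H\le R$.
\begin{enumerate}
\item[(i)] We have $\sup_J\|X\|_H\le2R$ and $\int_J\|X\|_V^\alpha\dd t\le3R^2/\delta$.
\item[(ii)] If $\|X_s\|_H\le R/4$ for some $s\in J$, then $\|X_b\|_H\le R/2$.
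\item[(iii)] If $|J|=T_R$, then $\|X_b\|_H\le R/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a splitting whose cost is less than $\eta^2R^2$. Then $\sup_J\|z\|_H\le R/16$ and $|B|_J\le\eta^2R$. The function $Y=X-z$ satisfies
\[
Y_t=Y_a+\int_a^t(A(X)+g)\dd r+B_t-B_a,\qquad\|Y_a\|_H\le\tfrac{17}{16}R .
\]
Let $\tau=\inf\{t:\|Y_t\|_H>2R\}\wedge b$. The jumps of $Y$ have size at most $R$, so $\|Y\|_H\le3R$ and $\|X\|_H\le4R$ on $[a,\tau]$. For $a\le s\le t\le\tau$, \eqref{eq:energy} and \eqref{eq:point} yield
\begin{equation}\label{eq:step}
\begin{aligned}
\|Y_t\|_H^2+\frac\delta2\int_s^t\|X\|_V^\alpha\dd r
&\le\|Y_s\|_H^2+(16KR^2+C_1)|J|+C_1\eta^2R^2+6R\,|B|_J\\
&\le\|Y_s\|_H^2+(C_1+8)\eta^2R^2\le\|Y_s\|_H^2+\frac{R^2}{16}.
\end{aligned}
\end{equation}
For $s=a$ the right side is at most $\frac{305}{256}R^2$. By right-continuity of $Y$ it follows that $\tau=b$, and (i) follows.

In case (ii) we have $\|Y_s\|_H\le\frac5{16}R$. So \eqref{eq:step} gives $\|Y_b\|_H\le\frac7{16}R$, and hence $\|X_b\|_H\le R/2$.

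In case (iii) the hypothesis of (ii) must hold. Otherwise $\int_J\|X\|_V^\alpha\dd t\ge T_R(R/4)^\alpha>4R^2/\delta$, contrary to (i).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:rds}.}
\emph{Existence.} Let $J=[a,b]$ be $R$-good and $x\in D_R$. Fix a splitting on $J$ and points $a=u_0<\dots<u_n=b$ that include the jump times of $B$. Apply Lemma \ref{lem:local}, with $\rho=2R$, to $N$ minus the step part of $B$. A solution on $[a,r]$ with $u_i\le r<u_{i+1}$ has $\|X_r\|_H\le2R$ by Lemma \ref{lem:step}(i). It therefore extends to $(r+\tau)\wedge u_{i+1}$, where we add the jump of $B$ on reaching $u_{i+1}$. After finitely many steps we have a solution on $J$.

Now fix $s<t$ and $\rho>0$. If $\alpha>2$, then $K=0$. By $(S2)$ there is $R\ge\rho$ such that all subintervals of $[s,t]$ of length at most $T_R$ are $R$-good. We solve on consecutive intervals of length $T_R$, the last one possibly shorter. By Lemma \ref{lem:step}(iii), each of them starts in $D_R$.

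If $\alpha\le2$, divide $[s,t]$ into $n$ intervals $J$ with $|J|\le L_0$ and $16K|J|\le\eta^2$. By $(S2)$ they are $R$-good for all large dyadic $R$. We solve on them in turn, using Lemma \ref{lem:step}(i) at the levels $R,2R,\dots,2^{n-1}R$.

In both cases we obtain a solution on $[s,t]$ for every $x\in D_\rho$, with
\begin{equation}\label{eq:bound}
\sup_{[s,t]}\|X\|_H+\int_s^t\|X\|_V^\alpha\dd r\le C(\rho,s,t,\omega).
\end{equation}

\emph{Uniqueness and continuity.} The noise cancels in the difference of two solutions $X,\tilde X$. By \eqref{eq:energy}, $(H2)$ and Gronwall's lemma,
\begin{equation}\label{eq:lip}
\|X_t-\tilde X_t\|_H^2\le\|X_s-\tilde X_s\|_H^2\exp\Big(\bar\kappa\int_s^t\big(1+\|X\|_V^\alpha+\|\tilde X\|_V^\alpha\big)\dd r\Big),
\end{equation}
where $\bar\kappa=\kappa(\sup\|X\|_H+\sup\|\tilde X\|_H)$. This proves uniqueness and, with \eqref{eq:bound}, continuity in $x$. The flow and cocycle identities follow from uniqueness and $(S1)$.

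\emph{Compactness.} Let $X^n$ be solutions on $[s,t]$ with bounded initial values. By \eqref{eq:bound} and Fatou's lemma, $\liminf_n\|X^n_r\|_V<\infty$ for some $r\in(s,t)$. So a subsequence of $X^n_r$ converges in $H$. Since $S(t,r;\omega)$ is continuous, the same subsequence of $X^n_t$ converges.

\emph{Measurability.} The splittings were not chosen measurably, so we use the Lusin--Souslin theorem \cite[Section 15.A]{K95}. It states that an injective Borel map from a Borel subset of a Polish space to a Polish space has a Borel image and a Borel inverse.

Fix $T>0$ and let $\mathcal X=L^\alpha([0,T];V)\cap L^\infty([0,T];H)$. Both norms are lower semicontinuous on $L^1([0,T];V^*)$, so $\mathcal X$ is a Borel subset of that space. Consider the maps $f\mapsto\int_0^t\la A(f_r),e_i\ra\dd r$. By demicontinuity and Vitali's theorem, they are continuous for the $L^\alpha([0,T];V)$-norm on subsets of $\mathcal X$ bounded in $L^\infty([0,T];H)$. Hence they are Borel on $\mathcal X$. Let $\Gamma$ be the set of all
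\[
(y,w,U)\in V^*\times L^1([0,T];V^*)\times C([0,T];V^*)
\]
such that $U+w\in\mathcal X$ and $U_t=y+\int_0^tA(U_r+w_r)\dd r$ for all $t$. It suffices to test this identity with the $e_i$ at rational times, so $\Gamma$ is Borel. The argument for \eqref{eq:lip} shows that $(y,w,U)\mapsto(y,w)$ is injective on $\Gamma$. Thus $U$ is a Borel function of $(y,w)$. Finally,
\[
\varphi(t,\omega)x=U_t\big(x-N_0(\omega),N_\cdot(\omega)\big)+N_t(\omega).
\]
This map is jointly measurable into $V^*$ and takes values in $H$, so it is jointly measurable into $H$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Put $R_k=2^k$, $t_0=0$, $t_k=t_{k-1}-T_{R_k}$ and $I_k=[t_k,t_{k-1}]$. If $\alpha>2$, the times $t_k$ decrease to a finite limit $t_\infty$. If $\alpha\le2$, then $t_k\to-\infty$ and $|t_k|\le C\ell(R_k)$. By $(S2)$ in the first case and $(S3)$ in the second, almost surely $I_k$ is $R_k$-good for all large $k$. For such $k$, Lemma \ref{lem:step}(iii) gives
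\begin{equation}\label{eq:nest}
S(t_{k-1},t_k;\omega)D_{R_k}\subseteq D_{R_{k-1}} .
\end{equation}
Let $m(\omega)$ be the least $m\ge1$ such that \eqref{eq:nest} holds for all $k>m$, and put $m(\omega)=1$ if there is none. Define
\[
\cK(\omega)=\overline{S(0,t_{m(\omega)};\omega)D_{R_{m(\omega)}}}.
\]
This set is compact by Theorem \ref{thm:rds}. By continuity in $x$, both \eqref{eq:nest} and $d(x,\cK(\omega))$ are determined by countable dense subsets of the balls. So $m$ is measurable and $\cK$ is a compact random set. Iterating \eqref{eq:nest}, we get almost surely
\begin{equation}\label{eq:K}
S(0,t_k;\omega)D_{R_k}\subseteq\cK(\omega)\qquad\text{for all }k\ge m(\omega).
\end{equation}

Let $r$ be as in the theorem. We claim that
\begin{equation}\label{eq:absorb}
S(0,s;\omega)D_{r(s)}\subseteq\cK(\omega)\qquad\text{for all sufficiently negative }s.
\end{equation}
If $\alpha>2$, let $s\le t_\infty$ and $x\in H$. The solution starting from $x$ at time $s$ is bounded on $[s,0]$. So its value at $t_k$ lies in $D_{R_k}$ for large $k$, and \eqref{eq:K} applies.

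If $\alpha\le2$, let $s\in I_k$ with $k$ large. Since $|s|\le C\ell(R_k)$, we have $r(s)\le R_k/4$. Lemma \ref{lem:step}(ii) on $[s,t_{k-1}]$ gives $S(t_{k-1},s;\omega)D_{r(s)}\subseteq D_{R_{k-1}}$, and again \eqref{eq:K} applies. This proves \eqref{eq:absorb}.

Taking $r$ constant, we obtain a random attractor $\cA$ from Proposition \ref{prop:CF}.

For the last assertion, note that the class of functions $r$ is invariant under time shifts. So almost surely \eqref{eq:absorb} holds at $\theta_{-n}\omega$ for all $n\in\mathbb N$ and all $r$. By Poincar\'e recurrence, there is almost surely a finite $\rho=\rho(\omega)$ with $\cK(\theta_{-n}\omega)\subseteq D_\rho$ for infinitely many $n$. For each such $n$ and all sufficiently negative $s$,
\[
S(0,s;\omega)D_{r(s)}\subseteq S(0,-n;\omega)\cK(\theta_{-n}\omega)\subseteq S(0,-n;\omega)D_\rho .
\]
The semidistance from the last set to $\cA(\omega)$ tends to $0$ as $n\to\infty$.\qed

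\subsection{Proof of Theorem \ref{thm:sharp}}

\textbf{Part (i).} We write points of $\R^4$ as $(\zeta,y,c)\in\mathbb C\times\R\times\R$, with the noise acting on the real part of $\zeta$. The coordinate $c$ will be a clock. The ternary digits of $y$ will tell the drift when to turn $\zeta$ by an angle $\pi$.

\emph{Step 1: time scales.} Put $m=\alpha-2+q$. The assumption on $q$ is equivalent to $m(1-\gamma)\ge\alpha-1$. Let $c_1=\E|W_1|$ and $c_2=\E\sup_{[0,1]}|W|$. For $\lambda\in(0,1]$ define
\[
R_k=2^k,\qquad\tau_k=\lambda R_k^{-m},\qquad n_k=\lceil4R_k\tau_k^{-\gamma}/c_1\rceil .
\]
Then $4R_k\le c_1n_k\tau_k^\gamma\le8R_k$, and so
\begin{equation}\label{eq:time}
n_k\tau_k\le(8/c_1)\,\lambda^{1-\gamma}R_k^{1-m(1-\gamma)} .
\end{equation}
Hence we can fix $\lambda$, and then $\mu\in(0,1)$, such that for all $k\ge1$
\begin{equation}\label{eq:small}
n_k\tau_k(4R_k)^{\alpha-1}\le R_k/20,\qquad c_2\mu^\gamma n_k\tau_k^\gamma\le R_k/1200 .
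\end{equation}
Let $k_0$ be a large integer. Starting at $s_0=0$, lay down $n_{k_0}$ consecutive intervals of length $\tau_{k_0}$, then $n_{k_0+1}$ intervals of length $\tau_{k_0+1}$, and so on. We call the $j$-th interval $[s_{j-1},s_j]$ a \emph{step}, and its \emph{level} is the corresponding index $k(j)$. Its \emph{window} is $[s_{j-1},s_{j-1}+\mu\tau_{k(j)}]$. Let $s_\infty=\lim s_j\le\infty$. By \eqref{eq:time}, $s_\infty<\infty$ if $m(1-\gamma)>1$.

\emph{Step 2: the drift.} Choose smooth functions as follows.
\begin{itemize}
\item $b_j\ge0$ is supported in the interior of the $j$-th window, has integral $1$, and satisfies $b_j\le2/(\mu\tau_{k(j)})$.
\item $d_j:\R\to[0,1]$ satisfies $d_j(y)=\epsilon_j$ whenever $y=\sum_i2\epsilon_i3^{-i}$ with all $\epsilon_i\in\{0,1\}$. We put $d_0=0$.
\item $\chi:\R_+\to[0,1]$ vanishes on $[0,1/4]$ and equals $1$ on $[1/2,\infty)$.
\item $f:\R\to\R$ vanishes on $[-1,1]$ and satisfies $f(y)=|y|^{\alpha-2}y$ for $|y|\ge2$.
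\end{itemize}
Reading $b_j(-\log c)$ as $0$ for $c\le0$, define
\begin{align*}
u(\zeta,y,c)&=\pi\sum_{j\ge1}\chi\big(|\zeta|/R_{k(j)}\big)\,\big(d_j(y)-d_{j-1}(y)\big)\,b_j(-\log c),\\
A(\zeta,y,c)&=\big(-(1+|\zeta|^2)^{\frac{\alpha-2}2}\zeta+\mathrm i\,u(\zeta,y,c)\zeta,\ -f(y),\ -c-f(c)\big).
\end{align*}
The sum is locally finite, so $A$ is smooth, and $(H1)$ and $(H2)$ hold. The rotation is orthogonal to $\zeta$, so $(H3)$ holds with $K=0$. The $b_j$ have disjoint supports, so $|u|\le C|\zeta|^m$. Since $m+1=\alpha-1+q>1$, this gives $(H4)$.

\emph{Step 3: a good event.} Let $\Delta_j=W_{s_j}-W_{s_{j-1}}$. Let $O_j$ and $O_j'$ be the suprema of $|W_t-W_{s_{j-1}}|$ over the $j$-th step and the $j$-th window, respectively. Let $G_k$ be the event
\[
\sum_{k(j)=k}|\Delta_j|\ge2R_k,\qquad\sum_{k(j)=k}O_j'\le\frac{R_k}{600},\qquad\max_{k(j)=k}O_j\le\frac{R_k}{100}.
\]
By self-similarity and \eqref{eq:small}, the first sum has mean at least $4R_k$, and the second has mean at most $R_k/1200$.

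Each of the two sums is a supremum of centered Gaussian variables $\sum_j\pm(W_{r_j}-W_{s_{j-1}})$, with $r_j$ in the $j$-th step. Increments inside steps $i$ and $j$ of level $k$ have covariance at most $C\tau_k^{2\gamma}(1+|i-j|)^{2\gamma-2}$ in modulus. So these variables have variance at most $C\tau_k^{2\gamma}n_k^{2-\vartheta}\le CR_k^{2-\vartheta}$ for some $\vartheta>0$. The variance of a Gaussian supremum is at most the largest individual variance \cite[Theorem 5.8]{BLM13}. By Chebyshev's inequality, the first two conditions therefore fail with probability at most $CR_k^{-\vartheta}$.

The third condition fails with probability at most $C_ln_kR_k^{-l}$ for every $l$, and $n_k\le CR_k^{1+m\gamma}$. All these bounds are independent of $k_0$. We fix $k_0$ so that $G=\bigcap_{k\ge k_0}G_k$ has probability at least $1/2$.

\emph{Step 4: the initial condition.} Let $\omega\in G$. Put $Z_0=R_{k_0}$ and $Z_j=Z_{j-1}+\sigma_j\Delta_j$, where the sign $\sigma_j=(-1)^{\epsilon_j}$ is chosen so that
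\[
\sigma_j\Delta_j=\begin{cases}|\Delta_j|,&\text{if }Z_{j-1}<2R_{k(j)},\\-|\Delta_j|,&\text{otherwise.}\end{cases}
\]
Suppose that $Z$ enters level $k$ within $R_k/100$ of $R_k$. By the definition of $G_k$, it reaches $2R_k$ during that level and afterwards stays within $R_k/100$ of $2R_k=R_{k+1}$. By induction, $Z$ stays in $[0.99R_k,2.01R_k]$ throughout each level $k$.

Put $y=\sum_j2\epsilon_j3^{-j}$ and $\epsilon_0=0$. For $t<s_\infty$ define
\[
\Theta_t=\pi\sum_j(\epsilon_j-\epsilon_{j-1})\int_0^tb_j\dd r,\qquad\Phi_t=R_{k_0}+\int_0^te^{-\mathrm i\Theta_r}\dd W_r,
\]
where the last integral is a Riemann--Stieltjes integral. On the $j$-th step, $e^{-\mathrm i\Theta}=\sigma_j$ outside the window, and $\Theta$ has variation at most $\pi$. Integration by parts gives, for $t$ in that step,
\[
\big|\Phi_t-\Phi_{s_{j-1}}-\sigma_j(W_t-W_{s_{j-1}})\big|\le(2+\pi)O_j'\le6\,O_j' .
\]
Up to level $k$ these errors add up to at most $R_k/50$. Hence $0.96R_k\le|\Phi_t|\le2.04R_k$ during level $k$.

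Let $\xi$ solve the equation
\[
\xi_t=\Phi_t-\int_0^t(1+|\xi_r|^2)^{\frac{\alpha-2}2}\xi_r\dd r .
\]
As long as $|\xi|\le3R_l$ during every level $l$, the integral up to level $k$ is at most $R_k/10$ in modulus, by \eqref{eq:small}. A continuity argument now shows that $\xi$ exists on $[0,s_\infty)$ and that $R_k/2\le|\xi_t|<3R_k$ during level $k$.

Set $\zeta_t=e^{\mathrm i\Theta_t}\xi_t$. The cutoff $\chi(|\zeta_t|/R_k)$ equals $1$ during level $k$, so $u(\zeta_t,y,e^{-t})=\dot\Theta_t$. Hence $X_t=(\zeta_t,y,e^{-t})$ solves \eqref{eq:spde}. It starts in the deterministic compact set $D=\{R_{k_0}\}\times[0,1]\times\{1\}$, and $|X_t|\to\infty$ as $t\uparrow s_\infty$.

\emph{Step 5: conclusion.} If $s_\infty<\infty$, this solution explodes, and there is no RDS. Let $s_\infty=\infty$ and suppose that there is an RDS with a random attractor. Then $\sup_{x\in D}|\varphi(t,\theta_{-t}\omega)x|$ stays almost surely bounded as $t\to\infty$. For each $t$ it has the same law as $\sup_{x\in D}|\varphi(t,\omega)x|$, which tends to infinity on $G$. This is a contradiction.

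\medskip\noindent
\textbf{Part (ii).} Let $0>s_1>s_2>\cdots$ be the negative jump times and $h_1,h_2,\dots$ the jump sizes. The solution starting from $0$ is nonnegative, and the deterministic flow preserves order. So for $s<s_i$,
\[
S(0,s;\omega)0\ge\begin{cases}h_ie^{-|s_i|},&\alpha=2,\\[2pt]\big(h_i^{2-\alpha}-(2-\alpha)|s_i|\big)_+^{1/(2-\alpha)},&\alpha<2.\end{cases}
\]
Almost surely $|s_i|=O(i)$. If \eqref{eq:mom} fails, the second Borel--Cantelli lemma gives $\limsup_i(\log h_i)/i=\infty$, respectively $\limsup_ih_i^{2-\alpha}/i=\infty$. Thus $S(0,s;\omega)0\to\infty$ as $s\to-\infty$, and no compact set attracts $\{0\}$.\qed

\section{Applications to concrete SPDE}\label{sec:appl}

We first check $(S2)$ and $(S3)$ for several classes of noise. Lemmas \ref{lem:levy} and \ref{lem:holder} prove Theorem \ref{thm:noise}. We then discuss examples of drifts.

\begin{lem}\label{lem:easy}
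\begin{enumerate}
\item[(i)] Let $q<1$ and let $N$ be locally bounded in $V$. Then $(S2)$ holds. Condition $(S3)$ holds if almost surely, as $t\to-\infty$, $\|N_t\|_V\le e^{o(|t|)}$ in the case $\alpha=2$, and $\|N_t\|_V=o(|t|^{(1-q)/(2-\alpha)})$ in the case $\alpha<2$.
\item[(ii)] Let $\alpha>2$ and $q\le2/\alpha$, and assume $(H1)$--$(H4)$. A path satisfies $(S2)$ if and only if \eqref{eq:spde} has at least one solution on each interval $[-n,n]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use the splitting $(z,g,B)=(N,0,0)$. With $M=\sup_I\|N\|_V$ it gives
\[
\cE_R(I,L)\le M^2R^{-2}+L(MR^{q-1})^\alpha .
\]
For the intervals $I$ in $(S2)$ and $(S3)$, the assumptions imply $M=o(R^{1-q})$.

(ii) Under $(S2)$, solutions exist by the pathwise argument in the proof of Theorem \ref{thm:rds}. Conversely, a solution $X$ on $[-n,n]$ gives a splitting with $z=X$, $g=-A(X)$ and $B$ constant. Hence $\cC_R(J)\le C+R^2\int_J\|X\|_V^\alpha\dd t$ for $J\subseteq[-n,n]$. The integral tends to $0$ uniformly over $|J|\le LR^{2-\alpha}$.
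\end{proof}

So for $\alpha>2$ and $q\le2/\alpha$, a random attractor exists as soon as the equation is solvable at all.

\begin{rem}\label{rem:GLR}
In the attractor theorem of \cite{GLR11} one has $q=0$ and $\alpha\ge2$, and hypothesis $(H5)$ of that paper makes $V\subseteq H$ compact. The noise is $V$-valued and of subexponential growth. The events $\{\sup_{[n,n+1]}\|N\|_V<\infty\}$, $n\in\mathbb Z$, all have the same probability, and almost surely they occur for all large $|n|$. So each has probability one, and Lemma \ref{lem:easy}(i) applies. The rest of $(H5)$ is not needed. For $\alpha>2$, local boundedness can replace the growth assumption. For $\alpha<2$ and $q=0$, Lemma \ref{lem:easy}(i) gives exactly the growth condition of \cite{G13a}.
\end{rem}

\begin{lem}\label{lem:levy}
Theorem \ref{thm:noise}(a) holds.
\end{lem}

\begin{proof}
Since the cost increases with $q$, we may assume $q>1$, keeping \eqref{eq:crit}. Fix an integer $L$ and put
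\[
\vartheta=\alpha-1-(q-1)(p-1)>0,\quad\ve=R^{1-q},\quad\sigma=R^{q(\alpha-1)},\quad T=LR^{2-\alpha}.
\]
By the L\'evy--It\^o decomposition, $N=M+B^1+B^2$ with the following parts. The martingale $M$ consists of the Wiener part and the compensated jumps of size at most $\ve$. The process $B^1$ consists of the drift and the compensated jumps with size in $(\ve,1]$. The process $B^2$ is the sum of the jumps larger than $1$.

Every interval of length at most $T$ lies in some $J_j=[jT,(j+2)T]$. On $J_j=[a,b]$, let $z$ solve
\[
z_t=-\sigma\int_a^tF(z_r)\dd r+M_t-M_a .
\]
The operator $-\sigma F$ is hemicontinuous, monotone and coercive with standard growth, and $M$ is a square integrable L\'evy martingale. So there is a unique adapted solution, c\`adl\`ag in $H$ and in $L^\alpha(J_j;V)$ \cite{Gy82,BLZ14}. It\^o's formula \cite{GK82} and \eqref{eq:F} give
\[
\|z_t\|_H^2+2\sigma\int_a^t\|z\|_V^\alpha\dd r=2\int_a^t\la z_{r-},\mathrm dM_r\ra+[M]_{a,t},
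\]
where $[M]_{a,t}$ is the scalar quadratic variation on $[a,t]$. Put
\[
Z_j=\sup_{J_j}\|z\|_H^2+\sigma\int_{J_j}\|z\|_V^\alpha\dd r,
\]
and write $\|\cdot\|_l$ for the norm of $L^l(\Omega)$, $l\ge1$. The Burkholder--Davis--Gundy inequality gives
\[
\|Z_j\|_l\le C_l\|[M]_{a,b}\|_l+C_l\|Z_j\|_l^{1/2}\|[M]_{a,b}\|_l^{1/2}.
\]
After localization it follows that $\|Z_j\|_l\le C_l\|[M]_{a,b}\|_l$.

Let $Y$ be a sum over a Poisson point process, with terms in $[0,\beta]$ and mean $\bar Y$. The exponential formula gives $\E\exp(Y/(\bar Y+\beta))\le e^{e-1}$, and so $\|Y\|_l\le C_l(\bar Y+\beta)$. We apply this to the squared jumps of $M$ and to the jump sizes of $B^1$. Since a Wiener part is present only if $p=2$, we obtain
\begin{equation}\label{eq:levybounds}
\|Z_j\|_l\le C_l(T\ve^{2-p}+\ve^2),\qquad\big\||B^1|_{J_j}\big\|_l\le C_l(T\ve^{1-p}+1).
\end{equation}

The triple $(z,\sigma F(z),M_a+B^1+B^2)$ is a splitting of $N$ on $J_j$. We have $\|\sigma F(z)\|_{V^*}^{\alpha'}=\sigma^{\alpha'}\|z\|_V^\alpha$ and $\sigma^{\alpha'}=R^{q\alpha}=\sigma R^q$. Hence, for $J\subseteq J_j$,
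\[
R^{-2}\cC_R(J)\le\Xi_j+R^{-1}|B^2|_J,\qquad\Xi_j:=2R^{q-2}Z_j+R^{-1}|B^1|_{J_j}.
\]
A direct computation gives
\[
R^{q-2}T\ve^{2-p}=R^{-1}T\ve^{1-p}=LR^{-\vartheta},\qquad R^{q-2}\ve^2=R^{-q}.
\]
So \eqref{eq:levybounds} yields $\|\Xi_j\|_l\le C_lR^{-(\vartheta\wedge1)}$. At most $CR^{\alpha-1}$ of the intervals $J_j$ meet $[-R,R]$. For $l$ large, the expectation of $\max_j\Xi_j^l$ over these indices is therefore summable along dyadic $R$. Thus $\max_j\Xi_j\to0$ almost surely.

The intervals $I$ in $(S2)$ and $(S3)$ lie in $[-R,R]$ for large $R$. It remains to show that $|B^2|_I=o(R)$. For $I=[-L,L]$ this is clear. The interval $I=[-L\ell(R),0]$ contains $O(\ell(R))$ jumps of $B^2$, whose sizes $h_1,h_2,\dots$ are i.i.d.

If $\alpha=2$, then \eqref{eq:mom} and the Borel--Cantelli lemma give $h_i\le e^{o(i)}$. Hence $|B^2|_I\le R^{o(1)}$. If $\alpha<2$, then $0<2-\alpha<1$, and the Marcinkiewicz--Zygmund strong law gives $h_1+\dots+h_n=o(n^{1/(2-\alpha)})$. Hence $|B^2|_I=o(R)$.
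\end{proof}

\begin{lem}\label{lem:holder}
Theorem \ref{thm:noise}(b) holds.
\end{lem}

\begin{proof}
Put $\gamma=1/p$. Choose $\bar q>\max(q,1)$ with $\vartheta:=\alpha-1-(\bar q-1)(p-1)>0$, and set
\[
\tau=R^{(1-\bar q)p}\le1,\qquad T=LR^{2-\alpha},\qquad\text{so that}\quad T\tau^{\gamma-1}=LR^{1-\vartheta}.
\]
Let $I$ be one of the intervals in $(S2)$ or $(S3)$. Let $\Lambda$ be the least constant with $\|N_t-N_s\|_E\le\Lambda|t-s|^\gamma$ for all $s,t\in I$ with $|t-s|\le1$. In $(S2)$, $\Lambda$ does not depend on $R$. In $(S3)$, stationarity and the Borel--Cantelli lemma show that the H\"older seminorm on $[-n-1,-n]$ is at most $e^{o(n)}$ if $\alpha=2$, and at most $n^{o(1)}$ if $\alpha<2$. In all cases $\Lambda\le R^{o(1)}$. It is therefore enough to bound $R^{-2}\cC_R(J)$ by a polynomial in $\Lambda$ times a negative power of $R$.

Let $J\subseteq I$ with $|J|\le T$. Divide $J$ into $\lceil|J|/\tau\rceil$ equal parts, of length $\tau_0\le\tau$. Let $B$ be the piecewise linear interpolation of $N$ at the division points. Then
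\[
R\,|B|_J\le R\Lambda(T\tau^{\gamma-1}+1)=\Lambda(LR^{2-\vartheta}+R).
\]

If $E=V$, take $z=N-B$ and $g=0$. Then $\|z\|_V\le\Lambda\tau^\gamma$, and the remaining terms of the cost are at most $\Lambda^2+L\Lambda^\alpha R^{2-\alpha(\bar q-q)}$.

Now let $E=H$ and $\gamma>1/2$. We first split a single vector. For $h\in H$ and $\mu>0$, let $v$ minimize $\frac12\|h-v\|_H^2+\frac\mu\alpha\|v\|_V^\alpha$ over $V$. Then $y:=h-v=\mu F(v)$. Testing with $v$ and using \eqref{eq:F}, we get
\begin{equation}\label{eq:resolvent}
\|v\|_H\le\|h\|_H,\qquad\|v\|_V^\alpha\le\mu^{-1}\|h\|_H^2,\qquad\|y\|_{V^*}^{\alpha'}\le\mu^{\alpha'-1}\|h\|_H^2 .
\end{equation}
Next, expand $N-B=\sum_{j\ge0}\sum_ih_{ji}\psi_{ji}$ in its Faber--Schauder series. Here $\psi_{ji}$ is the tent function of height one on the $i$-th interval of length $l_j=2^{-j}\tau_0$ in $J$. We have $\|h_{ji}\|_H\le\Lambda l_j^\gamma$, and therefore
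\[
Q_j:=\sum_i\|h_{ji}\|_H^2\le2^{-j(2\gamma-1)}Q,\qquad Q:=\Lambda^2T\tau^{2\gamma-1}.
\]
Let $\sigma=R^{q(\alpha-1)}$. Split $h_{ji}=v_{ji}+y_{ji}$ as above, with $\mu=\sigma l_j$, and put
\[
z^j=\sum_iv_{ji}\psi_{ji},\qquad g^j=\sum_iy_{ji}\dot\psi_{ji}.
\]
For fixed $j$ the tents do not overlap, and $|\dot\psi_{ji}|\le2/l_j$. So \eqref{eq:resolvent} gives
\[
\sup_J\|z^j\|_H\le\Lambda l_j^\gamma,\qquad\int_J\|z^j\|_V^\alpha\dd t\le\frac{Q_j}\sigma,\qquad\int_J\|g^j\|_{V^*}^{\alpha'}\dd t\le2^{\alpha'}\sigma^{\alpha'-1}Q_j .
\]
These bounds decay geometrically in $j$. Hence $z=\sum_jz^j$ and $g=\sum_jg^j$ converge, and $(z,g,B)$ is a splitting. Since $R^{q\alpha}/\sigma=\sigma^{\alpha'-1}=R^q$, Minkowski's inequality bounds the terms of the cost that involve $z$ and $g$ by
\[
C(\Lambda^2+R^qQ)=C\Lambda^2\big(1+R^q\tau^\gamma\cdot T\tau^{\gamma-1}\big)\le C\Lambda^2(1+LR^{2-\vartheta}).\qedhere
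\]
\end{proof}

The two special cases at the end of Theorem \ref{thm:noise} now follow. For $p=2$, condition \eqref{eq:crit} reads $q<\alpha$. An $E$-valued fBM with Hurst index $\gamma$ satisfies $\E\|N_t-N_s\|_E^l=c_l|t-s|^{\gamma l}$ for all $l$. By Kolmogorov's criterion, it is H\"older continuous with every exponent below $\gamma$, and the seminorms have all moments. So (b) applies with $1/p$ close to $\gamma$. The remaining case, $E=H$ and $\gamma=1/2$, is covered by (a).

\medskip
In the examples, $\mathcal O\subseteq\R^d$ is a bounded smooth domain.

\begin{exa}[$p$-Laplace, porous media and fast diffusion equations]
Let $\alpha>\max(1,\frac{2d}{d+2})$, and consider
\begin{align*}
\mathrm dX&=\operatorname{div}(|\nabla X|^{\alpha-2}\nabla X)\dd t+\mathrm dN,&V&=W_0^{1,\alpha}(\mathcal O),&H&=L^2(\mathcal O),\\
\mathrm dX&=\Delta(|X|^{\alpha-2}X)\dd t+\mathrm dN,&V&=L^\alpha(\mathcal O),&H&=W^{-1,2}(\mathcal O).
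\end{align*}
In both cases the embedding is compact, and $-A$ is the derivative of $\|\cdot\|_V^\alpha/\alpha$ for the natural norm of $V$. So $(H1)$--$(H4)$ hold with $q=K=0$. If $\alpha>2$, there is a random attractor for every $H$-valued L\'evy process, and it attracts all of $H$. If $\alpha<2$, there is one for every $H$-valued L\'evy process satisfying \eqref{eq:mom}. This includes trace-class Wiener noise and stable noise of any index greater than $2-\alpha$. In this singular case, \cite{G13a} needs $V$-valued noise. For all $\alpha$, an $H$-valued fBM with Hurst index $\gamma\ge1/2$ is admissible as well.
\end{exa}

\begin{exa}[2D Navier--Stokes equations]
Let $d=2$, and let $V\subseteq H$ be the usual spaces of divergence-free fields with Dirichlet boundary conditions. Let $A$ be the Navier--Stokes operator, with any positive viscosity and any force in $V^*$. Ladyzhenskaya's inequality gives
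\[
\|A(v)\|_{V^*}\le C(1+\|v\|_V)(1+\|v\|_H),\qquad2\la A(u)-A(v),u-v\ra\le C\|v\|_V^2\|u-v\|_H^2 .
\]
So $(H1)$--$(H4)$ hold with $\alpha=2$, $q=1$ and $K=0$. A random attractor exists for every $H$-valued L\'evy process with a logarithmic moment, in particular for all $H$-valued stable processes. In \cite{GLS20} moments of order four are required.
\end{exa}

\begin{exa}[Generalized Burgers equations]
Let $V=W_0^{1,2}(0,1)$ and $H=L^2(0,1)$, and consider
\[
\mathrm dX=\big(\partial_x^2X+\partial_xf(X)\big)\dd t+\mathrm dN,
\]
where $f\in C^1(\R)$ satisfies $|f'(u)|\le C(1+|u|^{r-1})$ with $1\le r\le3$. Then $(H1)$--$(H4)$ hold with $\alpha=2$, $q=r-1$ and $K=0$.

Indeed, $(H1)$ is clear, and $(H3)$ follows from $\la\partial_xf(v),v\ra=0$. Using $\|v\|_\infty^2\le2\|v\|_H\|v\|_V$ and $\|v\|_H\le\|v\|_V$, we find
\[
\|f(v)\|_{L^2}\le C\big(1+\|v\|_H+\|v\|_V^{\frac{r-1}2}\|v\|_H^{\frac{r+1}2}\big)\le C(1+\|v\|_V)(1+\|v\|_H^{r-1}),
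\]
which gives $(H4)$. Young's inequality gives
\[
2\la A(u)-A(v),u-v\ra\le C(1+\|u\|_\infty^4+\|v\|_\infty^4)\|u-v\|_H^2,
\]
and $(H2)$ follows from the same interpolation inequality.

Hence for $r<3$ there is a random attractor for every $H$-valued L\'evy process with a logarithmic moment. For $f(u)=|u|^r$, the condition of \cite{GLS20} allows only $r\le2$. The cubic case $r=3$ is covered for $H$-valued stable noise of index less than $2$, and for $H$-valued fBM with $\gamma>1/2$.
\end{exa}

\begin{exa}[Ornstein--Uhlenbeck process with shear]
Let $V=H=\mathbb C$, let $W$ be a planar Brownian motion, and let $\rho:\R_+\to\R$ be locally Lipschitz. Consider the equation of \cite{CES26},
\[
\mathrm dX=\big(-X+\mathrm i\rho(|X|)X\big)\dd t+\mathrm dW .
\]
If $|\rho(r)|\le C(1+r^q)$ for some $q<2$, there is a global flow and a random attractor. Under a bound on $\rho$ alone, \cite{CES26} gives the flow for $q<3/2$ and a pullback attractor for $q\le1$. That paper also gives a weak attractor for faster growth under a bound on $\rho'$, a result that does not follow from ours.
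\end{exa}

\end{document}
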